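\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dia}{\hfill$\diamond$}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{Conv}

\title[Fewnomial Maps of Large Degree]
{Fewnomial Maps of Large Degree, and the Number of Nash Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a generic real system of $n$ equations in $n$ variables with
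$n+k+1$ monomials. Its topological degree on the positive orthant is a lower
bound for its number of positive roots, and depends only on signs of minors.
Bihan recently bounded this degree through the Upper Bound Theorem and left
open how large it can be when $n,k\geq 3$. We prove that, for all $k\geq n$,
the largest degree agrees up to a factor $e^{o(n)}$ with the largest number of
Nash equilibria of a non-degenerate $n\times(k+1)$ bimatrix game, and that
Bihan's bound is sharp to the same precision when $k/n\to\infty$. For $k=n$
we obtain degree $(1+\sqrt2)^{n-o(n)}$. We also show that the index of a single
equilibrium component can grow at the same exponential rate as the total
number of equilibria. The main tool is a choice of one equation that retains
a subexponential fraction of the roots of a concatenated system, all of the
same orientation.
\end{abstract}

\maketitle

\section{Introduction}
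Let $N:=n+k+1$, let $a_1,\ldots,a_N\in\R^n$ be exponent vectors, and let
$C_1,\ldots,C_N\in\R^n$ be coefficient vectors. We call
\[ F(x):=C_1x^{a_1}+\cdots+C_Nx^{a_N},\qquad x\in\R^n_+, \]
a \emph{fewnomial map of type $(n,k)$}, where $\R_+:=(0,\infty)$. Khovanskii
bounded the number of non-degenerate roots of $F$ in terms of $n$ and $k$
\cite{few}. Our subject is the number of roots counted with the sign of the
Jacobian determinant.

Signed counts are useful because they survive deformation. They give lower
bounds for the number of real solutions of sparse systems \cite{SS}, and they
are used to count steady states of reaction networks \cite{CHW}. For dense
polynomials their exact range is classical \cite{Kho}. The fewnomial case was
taken up by Bihan \cite{Bih}.

\begin{dfn}
We call $F$ \emph{generic} when no $n+1$ of the $a_i$ lie on an affine
hyperplane and any $n$ of the $C_i$ are linearly independent. The zero set of
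$F$ in $\R^n_+$ is then compact \cite{Bih}, so the Brouwer degree $\deg F$ is
defined. Let $D(n,k)$ be the maximum of $|\deg F|$ over all generic $F$ of
type $(n,k)$. \dia
\end{dfn}

When all the roots are non-degenerate, $\deg F$ is their signed count, so there
are at least $|\deg F|$ of them. Recall that, by the Upper Bound Theorem
\cite{McM}, the largest number of facets of an $n$-polytope with $N$ vertices is
\[ M(n,N):=\binom{N-\lceil n/2\rceil}{\lfloor n/2\rfloor}
 +\binom{N-\lfloor n/2\rfloor-1}{\lceil n/2\rceil-1}. \]
The results of \cite{Bih} on the size of the degree are as follows.

\begin{thm}[Bihan]\label{thm:known}
Let $n,k\geq1$. Then:
\begin{enumerate}
\item the degree of a generic $F$ depends only on the signs of the maximal
minors of the matrices with columns $(1,a_i)$ and $C_i$;
\item $D(n,k)=D(k,n)$;
\item $D(1,k)=1$ and $D(2,k)=\lfloor k/2\rfloor+1$;
\item $D(n,k)<\frac12\min\{M(n,N),M(k,N)\}$ when $n,k\geq2$.
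\end{enumerate}
\end{thm}

The largest degree for $n,k\geq3$ is left open in \cite{Bih}. By Assertion (2)
it is enough to consider $k\geq n$. As a first benchmark, here is a polynomial
form of an example that goes back, in linear complementarity theory, to Howe
\cite{Howe}.

\begin{ex}\label{ex:howe}
For a non-integral $\tau\in(0,n)$, the map with components
\[ x_i+x_i^{-1}-\tau^{-1}(x_1+\cdots+x_n),\qquad 1\leq i\leq n, \]
has degree $\pm\sum_{j<\tau}(-1)^j\binom nj=\pm\binom{n-1}{\lfloor\tau\rfloor}$,
as do its small generic perturbations (see Example \ref{ex:cross}). Hence
$D(n,n-1)$ is at least of order $2^n/\sqrt n$. \dia
\end{ex}

The Wronski systems of Soprunova and Sottile \cite{SS} do no better than $2^n$
when $k=n$. Their degree is a signed count of the simplices of a balanced
triangulation, and $2n+1$ points in $n+1$ colors span at most $2^n$ simplices
using every color. Viro's method does produce $(1+\sqrt2)^{n-o(n)}$ positive
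roots \cite{BSS}. However, those roots have Jacobians of both signs, and they
are guaranteed only when the coefficients have widely separated magnitudes.

\subsection{New Maps of Large Degree}
Let $E(n,m)$ be the largest number of Nash equilibria of a non-degenerate
$n\times m$ bimatrix game (see Section \ref{sec:games}), and set
\[ Y(n,k):=E(n,k+1)+1. \]

\begin{thm}\label{thm:main}
For every $\eps>0$ there are $n_0$ and $K$ such that, for all $n\geq n_0$,
\begin{enumerate}
\item $e^{-\eps n}\,Y(n,k)\leq D(n,k)\leq\frac12Y(n,k)$ whenever $k\geq n$;
\item $e^{-\eps n}\,M(n,N)\leq D(n,k)$ whenever $k\geq Kn$.
\end{enumerate}
\end{thm}

The error factor does not depend on $k$. For comparison, joining
$\lfloor n/2\rfloor$ of the optimal planar examples from Theorem
\ref{thm:known}(3) falls short of $M(n,N)$ by a factor of about $(2e)^{n/2}$
when $k$ is large.

\begin{cor}\label{cor:diag}
The limits of $D(n,n)^{1/n}$ and $E(n,n)^{1/n}$ exist and have a common value
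$\beta$. Moreover,
\[ D(n,n)\geq(1+\sqrt2)^{\,n-O(n\log\log n/\log n)}. \]
\end{cor}

\begin{rem}
By Theorem \ref{thm:known}(1), there is thus a choice of signs for the maximal
minors such that \emph{every} map of type $(n,n)$ with these signs, and with no
degenerate root, has at least $(1+\sqrt2)^{n-o(n)}$ positive roots. Perturbing
and dilating the exponents shows that they can be taken integral. \dia
\end{rem}

Theorem \ref{thm:main} comes from two explicit inequalities. The first turns
any unsigned count into a degree.

\begin{thm}\label{thm:amp}
Let $n\geq2$, $k,q\geq1$, and $W:=Y(n,k)$. Then
\[ D\big(qn,\;q(k+1)-1\big)\geq\frac{W^q}{2(q+1)^W}. \]
\end{thm}

The denominator here grows too quickly with $k$ to give a uniform result. The
second inequality has a denominator that is independent of $L$, the parameter
controlling the number of monomials.

\begin{thm}\label{thm:cyclic}
Let $R>m\geq1$ and $q\geq1$ be integers, let $L\geq2$ be even, and set
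$T:=m\binom Rm$. Then
\[ D\big(2mq,\;qR(L+1)-2mq-1\big)\geq
 \frac{\left(\binom Rm L^m\right)^q}{2(2q+1)^T}. \]
\end{thm}

Both proofs start from $q$ copies of one configuration in separate variables.
Such concatenation is a standard source of fewnomial lower bounds
\cite{BRS,PR}, but by itself it multiplies the signed counts and so removes no
cancellation. We give the roots of one copy heights that are linearly
independent over $\Q$. The total height of a $q$-tuple of roots then determines
how often each root occurs in it, and hence its sign. There are only polynomially
many total heights, so one of them is shared by a polynomial fraction of all
tuples. The last equation imposes a threshold on the total height, and the
degree jumps by the full size of that class when the threshold crosses it.
Thresholds of this kind already occur in Example \ref{ex:howe} and in the
outside option games of \cite{GSS}. What we add is that suitable heights exist
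for every configuration.

\subsection{Upper Bounds: What Is Sharp and What Remains Open}
The inequality $D(n,k)\leq\frac12Y(n,k)$ is Bihan's ``half signed count''
\cite{Bih}, expressed in terms of games. Theorem \ref{thm:main} shows that it
is sharp up to a factor $e^{o(n)}$ throughout the range $k\geq n$, and that the
same is true of Theorem \ref{thm:known}(4) when $k/n\to\infty$.

We do not determine $D(n,k)$ exactly. For bounded $k/n$ we identify its growth
rate with that of $E$, but we do not evaluate this rate. The results of von
Stengel \cite{vS} and Keiding \cite{Kei} give
\[ 2.414\ldots=1+\sqrt2\leq\beta\leq\tfrac32\sqrt3=2.598\ldots, \]
where the right-hand side is $\lim M(n,2n)^{1/n}$. So Bihan's bound has the
correct exponential rate for $k=n$ if and only if Keiding's bound on the number
of equilibria does.

\section{An Application to Components of Nash Equilibria}\label{sec:games}
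We use the polyhedral description of bimatrix games, for which see \cite{vS}.
Write $\one$ for a vector of ones.

\begin{dfn}\label{dfn:game}
Let $A$ and $B$ be the $n\times m$ payoff matrices of the row and column
players. After adding constants, we may assume that they are nonnegative and that
\[ \cP:=\{x\in\R^n \mid x\geq0,\ B^\top x\leq\one\},\qquad
   \cQ:=\{y\in\R^m \mid Ay\leq\one,\ y\geq0\} \]
are bounded. The \emph{slack vectors} of $x\in\cP$ and $y\in\cQ$ are
$(x,\one-B^\top x)$ and $(\one-Ay,y)$, both in $\R^{n+m}$. The game is
\emph{non-degenerate} when the former never has more than $n$ zeros and the
latter never has more than $m$. We call $(x,y)$ \emph{complementary} when the
two slack vectors have disjoint supports. \dia
\end{dfn}

Rescaling $x$ and $y$ to probability vectors identifies the complementary
pairs other than $(0,0)$ with the Nash equilibria. So $Y(n,k)$ is the largest
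number of complementary pairs of a non-degenerate $n\times(k+1)$ game.

In an arbitrary game the equilibria form finitely many connected components,
and each has an integer \emph{index}. We will use the following standard facts
\cite{Sha,GSS,vSch}.
\begin{enumerate}
\item[(I1)] The indices of all the components sum to $1$.
\item[(I2)] The index of a component is the sum of the indices of the nearby
equilibria of any sufficiently close non-degenerate game.
\item[(I3)] The index is unchanged if a constant is added to a column of $A$ or
a row of $B$, or if a strategy that is nowhere a best reply on the component is
deleted.
\item[(I4)] In a non-degenerate game normalized as in Definition
\ref{dfn:game}, the equilibrium $(x,y)$ with supports $(I,J)$ has index
$-s(x,y)$, where
\[ s(x,y):=(-1)^{|I|}\sign(\det A_{IJ}\det B_{IJ})\in\{\pm1\}. \]
\end{enumerate}
Govindan, von Schemde, and von Stengel showed that every integer is the index
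of a component of some bimatrix game \cite{GSS}. We determine how the index
compares with the number of equilibria as the game grows.

\begin{thm}\label{thm:index}
Let $J(n)$ be the largest absolute value of the index of an equilibrium
component of an $n\times n$ bimatrix game. Then $J(n)\leq E(n,n)$ and
$\lim J(n)^{1/n}=\beta\geq1+\sqrt2$.
\end{thm}

Theorem \ref{thm:index} is proved in Section \ref{sub:index}.

\section{Background: From Fewnomial Maps to Decorated Polytopes}
Let $n\geq2$ and let $P\subset\R^n$ be a simplicial $n$-polytope with vertex
set $V$, translated so that the origin is an interior point. We identify a face
with its set of vertices, and call the faces with $n-1$ vertices \emph{ridges}.
An ordering $(v_1,\ldots,v_n)$ of a facet $\Gamma$ is \emph{positive} when
$\det[v_1,\ldots,v_n]>0$. For $c:V\to\R^n$ we put
$\det_\Gamma c:=\det[c(v_1),\ldots,c(v_n)]$, using a positive ordering.

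Any vector-valued function $c$ on $V$ extends to a map $\hat c$ on
$\partial P$ that is affine on each face. If $c$ takes values in $\R^n$ and
$\hat c$ has no zero, let $\deg c$ be the degree of
$\hat c/|\hat c|:\partial P\to S^{n-1}$. Counting the preimages of a regular
value gives
\begin{equation}\label{eq:deg}
 \deg c=\sum_{\Gamma\,:\ \hat c(\Gamma)\cap\R_+u\neq\emptyset}
 \sign{\det}_\Gamma c
\end{equation}
for any ray $\R_+u$ that misses the images of all the ridges.

Recall that the \emph{free sum} $P\oplus P':=\conv(P\times\{0\}\cup\{0\}\times
P')$ is simplicial, and that its facets are the unions of a facet of $P$ and a
facet of $P'$. Concatenating positive orderings gives a positive ordering.
Given functions $c$ and $c'$ on the two vertex sets, let $c\oplus c'$ take the
values $(c(v),0)$ and $(0,c'(v'))$. Then \eqref{eq:deg} yields
\begin{equation}\label{eq:mult}
 \deg(c\oplus c')=\deg c\cdot\deg c'.
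\end{equation}

\begin{lemma}\label{lem:poly}
For $n\geq2$, $D(n,k)$ is the maximum of $|\deg c|$ over all simplicial
$n$-polytopes with at most $n+k+1$ vertices and all $c:V\to\R^n$ such that
$\hat c$ has no zero. Also, $D$ is non-decreasing in each argument.
\end{lemma}

\begin{proof}
Let $F$ be generic, let $P$ be its Newton polytope, and set $c(a_i):=C_i$ on the
vertices of $P$. The Newton polytope formula of \cite{Bih} states that $\deg F$
is, up to a global sign, the sum in \eqref{eq:deg}. Conversely, given $(P,c)$,
add interior points with arbitrary coefficient vectors until there are $n+k+1$
points, and perturb all the data to make them generic. A small perturbation
changes neither the combinatorial type of a simplicial polytope nor $\deg c$.
This proves the first assertion. Monotonicity in $k$ follows (recall that
$D(1,k)=1$), and monotonicity in $n$ then follows from Theorem
\ref{thm:known}(2).
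\end{proof}

\begin{ex}\label{ex:cross}
In Example \ref{ex:howe}, $P$ is the cross-polytope, $c(-e_i)=e_i$, and
$c(e_i)=e_i-\tau^{-1}\one$. A facet containing exactly $j$ of
$e_1,\ldots,e_n$ has $\det_\Gamma c=(-1)^{n-j}(1-j/\tau)$, and its image meets
$\R_+\one$ exactly when $j<\tau$. So \eqref{eq:deg} gives the stated degree.
\dia
\end{ex}

We next separate the last coordinate of $c$ from the others. The terminology
is adapted from \cite{BSS}, where positively decorated simplices index the
positive roots of a Viro system.

\begin{dfn}
A \emph{decoration} of $P$ is a function $b:V\to\R^{n-1}$ such that $\hat b$
has no zero on any ridge. A facet is \emph{decorated} when $\hat b$ has a zero
on it. \dia
\end{dfn}

A decorated facet $\Gamma$ carries a vector $y_\Gamma\in\R^V$, positive on
$\Gamma$ and zero elsewhere, with $\sum_v y_\Gamma(v)b(v)=0$. It spans the space
of linear relations among the $b(v)$ with $v\in\Gamma$: otherwise we could move
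$y_\Gamma$ along a second relation until a coordinate vanished, and get a zero
on a ridge. Expanding a determinant along its last row, we conclude that there
is a sign $\sigma(\Gamma)\in\{\pm1\}$ with
\begin{equation}\label{eq:sign}
 \sign{\det}_\Gamma(b,g)=\sigma(\Gamma)\sign(g\cdot y_\Gamma)
 \qquad\text{for all } g\in\R^V.
\end{equation}

\begin{lemma}\label{lem:half}
Let $b$ be a decoration, and suppose that $g\cdot y_\Gamma\neq0$ for every
decorated facet $\Gamma$. Then $\deg(b,g)$ is defined, and
\[ \deg(b,g)=\sum_{g\cdot y_\Gamma>0}\sigma(\Gamma)
 =-\sum_{g\cdot y_\Gamma<0}\sigma(\Gamma). \]
\end{lemma}

\begin{proof}
By hypothesis $\hat b$ and $\hat g$ have no common zero. Now apply
\eqref{eq:deg} with $u=e_n$ and with $u=-e_n$, and use \eqref{eq:sign}.
\end{proof}

The link with games is a version of von Stengel's correspondence between
equilibria and pairs of labelled polytopes \cite{vS}. We prove the form we need
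in Section \ref{sub:games}.

\begin{prop}\label{prop:games}
For $n\geq2$, $Y(n,k)$ is the largest number of decorated facets, over all
decorations of simplicial $n$-polytopes with at most $n+k+1$ vertices.
\end{prop}

After a generic linear change of coordinates in the target, any $c$ coming from
a generic $F$ has the form $(b,g)$ of Lemma \ref{lem:half}. The two sums there
run over disjoint sets of decorated facets, so
\begin{equation}\label{eq:upper}
 2D(n,k)\leq Y(n,k)\leq M(n,N)\qquad(n\geq2,\ k\geq1).
\end{equation}

Our last tool supplies the heights. It is proved in Section \ref{sub:sep}.

\begin{lemma}\label{lem:sep}
Let $\ell_1,\ldots,\ell_W$ be nonzero, pairwise non-proportional real linear
forms in a vector $\lambda$. For each $i$, let $g_{i,1},\ldots,g_{i,r_i}$ be
linearly independent real linear forms in a second vector $h$. Then, for almost
all $(\lambda,h)$, the numbers $g_{i,j}(h)/\ell_i(\lambda)$ are defined and
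linearly independent over $\Q$.
\end{lemma}

\begin{rem}
The denominators are needed. There can be exponentially many vectors $y_\Gamma$
in $\R^V$, and if they are rational then the values of any one linear function
on them satisfy many rational relations. \dia
\end{rem}

\section{Proofs of the Main Results}

\subsection{Concatenation with a Threshold}\label{sub:window}
Fix a decoration $b$ of a simplicial $n$-polytope $P$ with at most $n+k+1$
vertices. Given $\lambda\in\R^V_+$ and $h\in\R^V$, define the \emph{height} of a
decorated facet $\Gamma$ to be $(h\cdot y_\Gamma)/(\lambda\cdot y_\Gamma)$. The
\emph{height} of a $q$-tuple $(\Gamma_1,\ldots,\Gamma_q)$ of decorated facets is
the sum of the heights of its members, and its \emph{sign} is
$\sigma(\Gamma_1)\cdots\sigma(\Gamma_q)$.

\begin{lemma}\label{lem:window}
Suppose that $\tau_1<\tau_2$ are not heights of $q$-tuples, that exactly $H$
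tuples have height in $(\tau_1,\tau_2)$, and that these all have the same sign.
Then $D(qn,q(k+1)-1)\geq H/2$.
\end{lemma}

\begin{proof}
Scale each $y_\Gamma$ so that $\lambda\cdot y_\Gamma=1$. Let $P^{\oplus q}$ be
the free sum of $q$ copies of $P$. It has dimension $qn$ and at most $q(n+k+1)$
vertices. Put
\[ \phi:=(b,\lambda)^{\oplus q},\qquad u:=(e_n,\ldots,e_n)\in(\R^n)^q. \]
Choose a linear isomorphism $(\pi,\ell):\R^{qn}\to\R^{qn-1}\times\R$ of positive
determinant with $\pi(u)=0$ and $\ell(u)=1$, and let $b':=\pi\circ\phi$.

A nonzero nonnegative vector $y=(y^1,\ldots,y^q)\in(\R^V)^q$ is a relation among
the values of $b'$ exactly when each $y^i$ is a relation among the values of $b$
and $\lambda\cdot y^1=\cdots=\lambda\cdot y^q$. This common value is positive.
So if $y$ is supported on a facet, then it is a multiple of
$(y_{\Gamma_1},\ldots,y_{\Gamma_q})$ for some decorated facets $\Gamma_i$ of $P$.
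Hence $b'$ is a decoration, and its decorated facets are the $q$-tuples of
decorated facets of $P$.

For $y=(y_{\Gamma_1},\ldots,y_{\Gamma_q})$ we have
$(\ell\circ\phi)\cdot y=\ell(u)=1$. On the corresponding facet, the determinant
of $(b',\ell\circ\phi)$ is $\det(\pi,\ell)\prod_i\det_{\Gamma_i}(b,\lambda)$.
By \eqref{eq:sign}, the sign $\sigma$ of this facet is therefore
$\prod_i\sigma(\Gamma_i)$.

Finally, let $g_\tau$ equal $h-\frac\tau q\lambda$ on each copy of $V$. Then
$g_\tau\cdot y$ is the height of the tuple minus $\tau$. Lemma \ref{lem:half}
gives
\[ \deg(b',g_{\tau_1})-\deg(b',g_{\tau_2})=\pm H. \]
One of these degrees has absolute value at least $H/2$, and Lemma
\ref{lem:poly} finishes the proof.
\end{proof}

\subsection{Theorem \ref{thm:amp}: From Unsigned Counts to Degrees}
By Proposition \ref{prop:games} we can choose $(P,b)$ as above with exactly $W$
decorated facets. The vectors $y_\Gamma$ have distinct supports, so the forms
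$\lambda\mapsto\lambda\cdot y_\Gamma$ are pairwise non-proportional. Lemma
\ref{lem:sep} gives $\lambda\in\R^V_+$ and $h\in\R^V$ for which the $W$ heights
are linearly independent over $\Q$.

Two $q$-tuples now have the same height exactly when each facet occurs equally
often in both, and in that case they have the same sign. There are $W^q$ tuples
and at most $(q+1)^W$ heights, so some height is shared by at least
$W^q/(q+1)^W$ tuples. Apply Lemma \ref{lem:window} to a short interval around it.
\qed

\subsection{Theorem \ref{thm:cyclic}: Many Facets with Few Heights}
Let $P$ be a cyclic $2m$-polytope with $R(L+1)$ vertices. Divide the vertices, in
their order along the moment curve, into $R$ \emph{runs}
\[ (r,0),(r,1),\ldots,(r,L),\qquad 1\leq r\leq R. \]
By Gale's evenness condition \cite[Ch.~0]{Zie}, the facets are the unions of $m$
disjoint pairs of cyclically consecutive vertices. Let
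$\gamma(t):=(1,t,\ldots,t^{2m-2})$ and, for $0<\delta<1$, define
\[ b(r,j):=\begin{cases}\ \ \gamma(r)& j\text{ even},\\
 -\gamma(r+\delta)& j\text{ odd}.\end{cases} \]
We call the vertex $(r,j)$ \emph{even} or \emph{odd} with $j$, and call $r$ or
$r+\delta$, respectively, its \emph{node}.

\smallskip\noindent\textbf{The decorated facets.}
The values of $\gamma$ at any $2m-1$ distinct points are linearly independent.
At $2m$ points $t_1<\cdots<t_{2m}$ there is, up to scaling, the single relation
\begin{equation}\label{eq:dd}
 \sum_{i=1}^{2m}\frac{\gamma(t_i)}{\prod_{j\neq i}(t_i-t_j)}=0,
\end{equation}
and its coefficients alternate in sign. Vertices with the same node have the
same value of $b$. So a nonzero nonnegative relation supported on a facet must
involve $2m$ distinct nodes. In particular, $b$ is a decoration. A facet is
decorated exactly when its nodes are distinct and its vertices, sorted by node,
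alternate in parity.

Such a facet has $m$ odd vertices. Since $L$ is even, a pair of cyclically
consecutive vertices contains one odd vertex if it lies within a run, and none
otherwise. So all $m$ pairs lie within runs, and these runs are distinct because
the nodes are. Conversely, any $m$ pairs within distinct runs form a decorated
facet. Thus there are exactly $\binom RmL^m$ decorated facets, namely
\[ \Gamma=\bigcup_{r\in I}\{(r,j_r),(r,j_r+1)\},\qquad
 I\subset\{1,\ldots,R\},\quad |I|=m,\quad 0\leq j_r<L. \]
Write $s_r:=(-1)^{j_r}$.

\smallskip\noindent\textbf{Their signs.}
List the vertices of such a $\Gamma$ along the moment curve, and append any other
vertex of $P$. The resulting Vandermonde determinant is positive, since the
vertices of $\Gamma$ come in consecutive pairs. So these orderings of the
decorated facets are either all positive or all negative.

To sort the vertices by node instead, we transpose the pairs with $j_r$ odd. The
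columns of $(b,\one)$ then become $((-1)^{i-1}\gamma(t_i),1)$ with
$t_1<\cdots<t_{2m}$. By \eqref{eq:dd}, these columns are linearly independent for
every increasing tuple $(t_i)$, so by continuity their determinant has constant
sign. Hence there is a fixed $\sigma_0\in\{\pm1\}$ with
\begin{equation}\label{eq:parity}
 \sigma(\Gamma)=\sigma_0\prod_{r\in I}s_r .
\end{equation}

\smallskip\noindent\textbf{Their heights.}
Choose parameters $\lambda_r>0$ and $\eta_r\in\R$, and set
\[ \lambda(r,j):=\lambda_r,\qquad h(r,j):=(-1)^{j+1}j\,\eta_r. \]
Then $h(r,j)+h(r,j+1)=(-1)^j\eta_r$. Take the nonzero entries of $y_\Gamma$ to be
$\delta$ times the absolute values of the coefficients in \eqref{eq:dd}. As
$\delta\to0$, both entries belonging to the run $r\in I$ tend to
$\omega_{I,r}:=\prod_{r'\in I\setminus\{r\}}(r-r')^{-2}$. So the height of
$\Gamma$ tends to
\[ \sum_{r\in I}s_r\theta_{I,r},\qquad\text{where}\quad
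 \theta_{I,r}:=\frac{\eta_r\,\omega_{I,r}}
 {2\sum_{r'\in I}\lambda_{r'}\,\omega_{I,r'}}. \]
Denominators with different $I$ involve different sets of variables, and for
fixed $I$ the numerators are linearly independent. By Lemma \ref{lem:sep} we can
therefore fix the $\lambda_r$ and $\eta_r$ so that the $T$ numbers
$\theta_{I,r}$ are linearly independent over $\Q$.

The limiting height of a $q$-tuple is $\sum_{I,r}z_{I,r}\theta_{I,r}$, where
$z_{I,r}$ is the sum of $s_r$ over those members of the tuple whose set of runs
is $I$. Each $z_{I,r}$ is an integer in $[-q,q]$, so there are at most $(2q+1)^T$
limiting heights. Moreover, the limiting height determines all the $z_{I,r}$.
Their sum is $qm$ minus twice the total number of negative $s_r$ in the tuple.
By \eqref{eq:parity}, the limiting height thus determines the sign of the tuple.

Choose the most frequent limiting height, and a closed interval containing it in
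its interior and containing no other limiting height. There are finitely many
tuples, so for small $\delta$ this interval satisfies the hypotheses of Lemma
\ref{lem:window} with $H\geq\big(\binom RmL^m\big)^q/(2q+1)^T$. \qed

\subsection{Theorem \ref{thm:main}: The Uniform Estimates}
\mbox{}\\
\textbf{Assertion (2).} Fix an integer $m\geq2$ with $\frac1m\log(11m)<\eps$.
Then fix $K\geq3m$ with $\log\frac{2K+4}{2K-3m}<\frac\eps2$. Suppose that
$n\geq2m$ and $k\geq Kn$, and set
\[ p:=\lfloor n/2\rfloor,\qquad x:=k/p\geq2K,\qquad p=mq+t
 \quad\text{with } 0\leq t<m. \]
Since $N\leq k+2p+2\leq p(x+4)$, we have
\begin{equation}\label{eq:M}
 M(n,N)\leq2\binom Np\leq2\big(e(x+4)\big)^p.
\end{equation}

Apply Theorem \ref{thm:cyclic} with $R:=m^2$, and with $L$ the largest even
integer such that $R(L+1)\leq mx$. Then $L\geq x/m-3\geq3$. The inequalities
$m!\leq em(m/e)^m$ and $(1-1/m)^m\geq\frac14$ give
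\[ \binom RmL^m\geq\frac{\big((m-1)(x-3m)\big)^m}{m!}
 \geq\frac{\big(e(x-3m)\big)^m}{11m}. \]
By Lemma \ref{lem:poly}, the resulting degree is attained on a $2mq$-polytope with
at most $mqx$ vertices. Take its free sum with $t$ polygons, each with at most
$\lfloor x\rfloor$ vertices. By Theorem \ref{thm:known}(3), each polygon can be
given a map whose degree has absolute value at least $(x-3)/2\geq e(x-3m)/6$.
The free sum has dimension $2p$ and at most $px=k$ vertices. So \eqref{eq:mult}
and Lemma \ref{lem:poly} yield
\[ D(n,k)\geq D(2p,k)\geq
 \frac{\big(e(x-3m)\big)^p}{2\cdot6^m(11m)^q(2q+1)^T}. \]
Comparing with \eqref{eq:M},
\begin{align*}
 \log\frac{M(n,N)}{D(n,k)}
 &\leq p\log\frac{x+4}{x-3m}+\frac pm\log(11m)+T\log(n+1)+\log(4\cdot6^m)\\
 &\leq\tfrac34\eps n+T\log(n+1)+\log(4\cdot6^m).
\end{align*}
Both $m$ and $T$ depend only on $\eps$. So this is at most $\eps n$ for all large
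$n$, independently of $k$.

\medskip\noindent
\textbf{Assertion (1).} The upper bound is in \eqref{eq:upper}. For $k\geq Kn$,
the lower bound follows from Assertion (2) and \eqref{eq:upper}. If the lower
bound fails for arbitrarily large $n$, there is therefore a sequence $(n_i,k_i)$
with $n_i\to\infty$, $n_i\leq k_i\leq Kn_i$, and
\begin{equation}\label{eq:bad}
 D(n_i,k_i)<e^{-\eps n_i}W_i,\qquad W_i:=Y(n_i,k_i).
\end{equation}
Since $1\leq W_i\leq2^{n_i+k_i+1}$, we may pass to a subsequence along which
$(k_i+1)/n_i\to\rho\geq1$ and $(\log W_i)/n_i\to\theta$.

Fix $j$, and put
$q_i:=\big\lfloor\min\{n_i/n_j,\,(k_i+1)/(k_j+1)\}\big\rfloor$. For large $i$,
monotonicity and Theorem \ref{thm:amp} give
$D(n_i,k_i)\geq\frac12W_j^{q_i}(q_i+1)^{-W_j}$. Hence
\[ \liminf_{i\to\infty}\frac{\log D(n_i,k_i)}{n_i}\geq
 \min\left\{1,\frac{\rho\,n_j}{k_j+1}\right\}\frac{\log W_j}{n_j}. \]
The right-hand side tends to $\theta$ as $j\to\infty$, whereas \eqref{eq:bad}
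bounds the left-hand side by $\theta-\eps$. This is a contradiction. \qed

\subsection{Proof of Corollary \ref{cor:diag}}
Let $W_a:=Y(a,a-1)=E(a,a)+1\leq4^a$, and define
$\beta:=\sup_{a\geq2}W_a^{1/a}$. For $2\leq a\leq n$, Theorem \ref{thm:amp} with
$q=\lfloor n/a\rfloor$, monotonicity, and \eqref{eq:upper} give
\begin{equation}\label{eq:diag}
 \frac{W_a^{\lfloor n/a\rfloor}}{2(n+1)^{W_a}}\leq D(n,n)\leq D(n+1,n)
 \leq W_{n+1}\leq\beta^{n+1}.
\end{equation}
Take $n$th roots, let $n\to\infty$, and then take the supremum over $a$. This
shows that $D(n,n)^{1/n}$ and $W_n^{1/n}$ tend to $\beta$, and hence so does
$E(n,n)^{1/n}$.

Von Stengel proved that $E(a,a)\geq\kappa(1+\sqrt2)^a/\sqrt a$ for all even $a$,
with an absolute constant $\kappa>0$ \cite{vS}. For large $n$ take
$a:=2\lfloor\frac18\log_2n\rfloor$, so that $W_a\leq\sqrt n$. The first
inequality of \eqref{eq:diag} then gives
\[ \log D(n,n)\geq n\log(1+\sqrt2)
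 -O\!\left(\frac{n\log a}{a}+\sqrt n\log n\right), \]
which is the stated estimate. \qed

\subsection{Theorem \ref{thm:index}: Components of Large Index}\label{sub:index}
The inequality $J(n)\leq E(n,n)$ follows from (I2) and (I4). For the lower
bound, fix $a\geq2$ and a non-degenerate $a\times a$ game $(A,B)$, with positive
entries, that has $W=W_a$ complementary pairs $(x_i,y_i)$, $0\leq i<W$. Let
$(x_0,y_0)=(0,0)$ and set $s(0,0):=1$. By non-degeneracy $y_i$ determines $x_i$,
so the $y_i$ are distinct.

For $\lambda\in\R^a_+$, replacing $A$ by $A+\one\lambda^\top$ leaves all best
replies unchanged and replaces $y_i$ by $y_i/(1+\lambda\cdot y_i)$. Apply Lemma
\ref{lem:sep} to the forms $\lambda_0+\lambda\cdot y_i$ and $h\cdot y_i$ with
$i\geq1$, choosing all the parameters positive and rescaling so that
$\lambda_0=1$. After this replacement we may assume that, for some $h\in\R^a_+$,
the numbers $h\cdot y_1,\ldots,h\cdot y_{W-1}$ are positive and linearly
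independent over $\Q$.

Form the block-diagonal game with $q$ blocks equal to $(A,B)$. Its polytopes are
$\cP^q$ and $\cQ^q$. So it is non-degenerate, its complementary pairs $(x,y)$ are
the $q$-tuples of complementary pairs of $(A,B)$, and $s$ is multiplicative over
the blocks. Write $\mathbf h:=(h,\ldots,h)$. As in the proof of Theorem
\ref{thm:amp}, the number $\mathbf h\cdot y$ determines $s(x,y)$, and one of its
values is taken at least $W^q/(q+1)^W$ times. For large $q$ this value is
positive, since $0$ is taken only once.

Let $\tau>0$ be different from all the values $\mathbf h\cdot y$, and subtract
$\mathbf h_j/\tau$ from the $j$th column of the row player's matrix, for every
$j$. By (I3) the equilibria and their indices are unchanged. The row player's
payoff at the equilibrium coming from $(x,y)$ is now
\[ \frac{1-\mathbf h\cdot y/\tau}{\one\cdot y}\neq0. \]
As in \cite{GSS}, add an \emph{outside option}: a new row in which both players
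receive $0$.

Consider an equilibrium of the new game that gives positive probability to the
old rows. Conditioning on these rows yields an equilibrium of the old game in
which the row player's payoff is nonnegative, hence positive. So the outside
option is strictly inferior there and is not used. Conversely, every old
equilibrium with positive payoff survives, and by (I3) it keeps its index. In the
remaining equilibria the outside option is played with probability $1$, against
any mixed strategy for which no old row earns a positive payoff. These form a
convex set. By (I1) and (I4), its index (taken to be $0$ if it is empty) is
\[ 1+\sum_{0<\mathbf h\cdot y<\tau}s(x,y)=\sum_{\mathbf h\cdot y<\tau}s(x,y). \]

Take $\tau$ just below, and then just above, the most frequent value of
$\mathbf h\cdot y$. One of the two $(qa+1)\times qa$ games has a component whose
index has absolute value at least $W^q/(2(q+1)^W)$. With
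$q=\lfloor(n-1)/a\rfloor$, we can enlarge this game to size $n\times n$ by adding
strictly dominated strategies. Thus $\liminf J(n)^{1/n}\geq W_a^{1/a}$ for every
$a\geq2$, and the theorem follows. \qed

\section{Wrapping Up: The Two Deferred Proofs}

\subsection{Proof of Lemma \ref{lem:sep}}\label{sub:sep}
A nontrivial rational linear combination of the given ratios has the form
$\sum_iG_i(h)/\ell_i(\lambda)$, where the $G_i$ are linear forms and some
$G_{i_0}$ is nonzero. Multiply by $\prod_i\ell_i$ and restrict to the hyperplane
$\ell_{i_0}=0$. The result is $G_{i_0}(h)\prod_{i\neq i_0}\ell_i(\lambda)$, which
does not vanish identically on that hyperplane. So the combination is a nonzero
rational function, and its zeros and poles form a set of measure zero. There are
only countably many combinations. \qed

\subsection{Proof of Proposition \ref{prop:games}}\label{sub:games}
Put $m:=k+1$, so that $N=n+m$.

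First take a non-degenerate $n\times m$ game with positive matrices. Then $\cP$
is simple, and each of its $N$ inequalities is either never tight or defines a
facet of its own. A polar $P$ of $\cP$ is therefore simplicial, its vertices are
labelled by a subset of $\{1,\ldots,N\}$, and its facets are the zero sets of the
slack vectors of the vertices of $\cP$. Let $b(i)$ be the image of the $i$th
column of $[\,I_n\ A\,]$ in $\R^n/\R\one\cong\R^{n-1}$. The nonzero nonnegative
relations among the $b(i)$ are the positive multiples of the slack vectors of
points of $\cQ$, and each has at least $n$ nonzero entries. So $b$ restricts to a
decoration of $P$, and a facet is decorated exactly when it is the support of
such a slack vector, which is then unique. In any complementary pair $(x,y)$ the
slack vector of $x$ has $n$ zeros, so $x$ is a vertex of $\cP$. Thus decorated
facets correspond bijectively to complementary pairs.

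Conversely, let $(P,b)$ have at most $N$ vertices and at least one decorated
facet. Add interior points to obtain exactly $N$ points $v_1,\ldots,v_N$. Extend
$b$ to them, and perturb it so that any $n-1$ of its values are linearly
independent. Every decorated facet stays decorated. Consider the subspaces
\[ U:=\big\{(t-\xi\cdot v_i)_{i=1}^N \;\big|\; t\in\R,\ \xi\in\R^n\big\},\qquad
   U':=\Big\{z\in\R^N \;\Big|\; \sum_iz_ib(v_i)=0\Big\}, \]
of dimensions $n+1$ and $m+1$. The zero set of a nonzero nonnegative vector of
$U$ is a proper (possibly empty) face of $P$, so it has at most $n$ elements. A
nonzero vector of $U'$ has at most $m$ zeros. The decorated facets correspond
bijectively to the pairs of nonnegative rays, one in $U$ and one in $U'$, with
disjoint supports.

Relabel so that $\{v_1,\ldots,v_n\}$ is decorated. Rescale the coordinates by
positive factors, separately for $U$ and $U'$, so that the corresponding rays are
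spanned by $(0,\one)$ and $(\one,0)$ in $\R^n\times\R^m$. The projections
$U\to\R^n$ and $U'\to\R^m$ have these two lines as kernels, and are therefore
onto. Hence
\[ U=\{(x,\,t\one-B^\top x)\mid x\in\R^n,\ t\in\R\},\qquad
   U'=\{(t\one-Ay,\,y)\mid y\in\R^m,\ t\in\R\} \]
for some $n\times m$ matrices $A$ and $B$. Adding a constant to all their entries
changes neither subspace, so we may assume that they are positive. The nonzero
nonnegative vectors of $U$ and $U'$ are then the positive multiples of the slack
vectors of the game $(A,B)$. So this game is non-degenerate, and it has one
complementary pair for each decorated facet. \qed

\end{document}
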